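\documentclass[10pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{deff}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Radon Sampling Numbers: Optimal Reconstruction Rates\\ from Hyperplane Integrals in Any Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
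\maketitle

\begin{abstract}
We study how accurately a function of $d$ variables with smoothness $s$ in $L^q$ can be reconstructed in $L^p$ from its integrals over $n$ freely chosen hyperplanes. For $q\ge2$ and $s>1-1/q$ we determine the exact order of the error, apart from a logarithmic factor at one critical value of $p$. In particular, for H\"older functions of order $s>1$ the optimal uniform error is of order $n^{-s^2/(ds+1)}$, whereas Fourier samples give $n^{-s/d}$. For $q<2$ and $s>d/2+1/q$ we determine the optimal $L^2$ error up to a logarithmic factor.
\end{abstract}

\section{Introduction}

Many imaging devices measure integrals of an object over hyperplanes, that is, samples of its Radon transform. In the plane these are the data of X-ray CT. In three dimensions, plane integrals arise in electron paramagnetic resonance imaging, in projection methods for MRI, and as an intermediate step in cone beam tomography. Only finitely many integrals can be acquired. One therefore wants to know where $n$ hyperplanes should be placed, and which accuracy the best placement guarantees.

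By the Fourier slice theorem, complete Radon data are equivalent to complete Fourier data. This suggests that $n$ Radon samples are worth as much as $n$ Fourier samples. That is true when both smoothness and error are measured in $L^2$. We show that in other norms it can fail by a power of $n$, and we compute this power.

\subsection{Sampling the Fourier and Radon transforms}

For Fourier measurements the question is well understood. Adcock, Hansen and Poon \cite{AHP} in one dimension, and Adcock, Hansen, Kutyniok and Ma \cite{AHKM} in two, proved that wavelet coefficients can be stably recovered from a proportional number of Fourier samples. Siegel \cite{Siegel} determined, up to logarithms, the optimal $L^p$ error for sufficiently smooth Besov balls in $d$ variables. In the same paper he posed the corresponding question for samples of the Radon transform as an open problem.

For Radon measurements the benchmark is due to Natterer \cite{Nat80}, \cite[Ch.~IV]{Nat86}. Compactly supported functions in $H^s$, $s>1/2$, are determined by $n$ evenly spread hyperplanes up to an $L^2$ error of order $n^{-s/d}$, and this is optimal. Error estimates for filtered back projection were obtained in \cite{RF,BI}, again in $L^2$-based norms. Aliasing on regular grids is analyzed in \cite{RL,Stefanov,Katsevich}. We know of no published result that determines the optimal rate over all sets of hyperplanes in a case where it differs from the rate for general linear measurements.

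\subsection{Our contribution}

We solve Siegel's problem for $q\ge2$, $s>1-1/q$ and all $p$, up to constants except at one value of $p$ (Theorem \ref{thm:A}). For $q<2$ and $s>d/2+1/q$ we solve it in $L^2$ up to a logarithm (Theorem \ref{thm:B}). Our main interest is in dimensions $d\ge3$, although the proofs also cover $d=2$.

The upper bounds use a periodization resembling that of \cite{AHP,AHKM}. There, the lattice structure of a scaling space is used to write the measurements in terms of a trigonometric polynomial and the Fourier transform of one fixed function, and periodizing that transform gives constants independent of the scale. We place the \emph{slopes} of the hyperplanes on a lattice, as in the linogram geometry of Edholm and Herman \cite{EH}. The aliasing error is then governed by a trigonometric polynomial which is itself such a periodization. The new point is to estimate it in $L^1$. At bandwidth $m$, this costs a factor $m$ in the uniform norm in every dimension, while the $L^2$ theory combined with Bernstein's inequality costs $m^{d/2}$. For $d\ge3$ the latter route gives the wrong exponent.

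The lower bounds must hold for arbitrary hyperplanes, which may form very tight clusters. Our main tool (Lemma \ref{lem:cancel}) makes a function concentrated on a slab exactly invisible to the samples, by means of an oscillating correction supported in a prescribed part of the slab. We then let many such slabs meet at a place where there is no correction.

Some cases remain open: the logarithmic factors, small smoothness, matching upper bounds for $q<2$ and $p\ne2$, and integrals over subspaces of codimension at least two.

Section \ref{sec:setting} introduces the setting, and Sections \ref{sec:A} and \ref{sec:B} state the results. The upper bound for $q\ge2$ is proved in Section \ref{sec:upper}, all lower bounds in Section \ref{sec:lower}, and the upper bound for $q<2$ in Section \ref{sec:upperB}.

\section{Radon Sampling Numbers}\label{sec:setting}

\subsection{General Setting}

Let $d\ge2$ and let $B$ be the closed unit ball of $\R^d$. Fix $s>0$, an integer $r>s$ and $1\le p,q\le\infty$, and put
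\[
\delta=1/q-1/p.
\]
Let $\Delta_h^r$ denote the $r$-th difference with step $h$. The norm of $B^s_{q,\infty}(\R^d)$ and our model class are
\[
\|f\|_{s,q}=\|f\|_q+\sup_{h\ne0}|h|^{-s}\|\Delta_h^rf\|_q,\qquad
\K^s_q=\{f:\R^d\to\R\,:\,\supp f\subset B,\ \|f\|_{s,q}\le1\}.
\]
We use the following standard facts, see \cite{Triebel}.
\begin{itemize}
\item[(B1)] If $p\le q$, then $\K^s_q\subset C\K^s_p$. If $p\ge q$ and $s>d\delta$, then $\K^s_q\subset C\K_p^{s-d\delta}$.
\item[(B2)] Let $\Psi\in C_c^\infty(\R^d)$ equal $1$ near the origin, and let $S_m$ be the Fourier multiplier with symbol $\Psi(\xi/m)$. Then $\|f-S_mf\|_q\lesssim m^{-s}\|f\|_{s,q}$.
\item[(B3)] If $\lambda\ge1$ and $\|\partial^\alpha f\|_q\le\lambda^{|\alpha|}$ for $|\alpha|\le r$, then $\|f\|_{s,q}\lesssim\|f\|_{B^s_{q,1}}\lesssim\lambda^s$.
\end{itemize}
Implied constants never depend on $n$, on the hyperplanes, or on scale parameters. In all proofs we may assume that $n$ is large.

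We write $e(t)=e^{2\pi it}$, $\widehat f(\xi)=\int f(\bx)e(-\xi\cdot\bx)\,d\bx$ and $\br{z}=1+|z|$. Points are written as $\bx=(y,x)\in\R^{d-1}\times\R$, and $\widetilde f(y,\sigma)$ is the Fourier transform in the last variable only. For $z=(a,b)\in\R\times\R^{d-1}$ let $\pi_z$ be the hyperplane $x=a+b\cdot y$, and set
\[
Xf(a,b)=\int_{\R^{d-1}}f(y,a+b\cdot y)\,dy .
\]
Up to the factor $(1+|b|^2)^{1/2}$, this is the surface integral $\int_{\pi_z}f$. If $f\in\K^s_q$ and $s>1/q$, then $Xf(\cdot,b)\in B^s_{q,\infty}(\R)$ is continuous, so individual samples are well defined.

\subsection{The Quality Measure}

\begin{deff}
For $s>1/q$, the $n$-th \emph{Radon sampling number} of $\K^s_q$ in $L^p$ is
\[
\varrho_n(\K^s_q)_p=\inf_{\pi_1,\dots,\pi_n}\ \sup\Big\{\|f\|_p\,:\,f\in\K^s_q,\ \int_{\pi_i}f=0\text{ for }i=1,\dots,n\Big\},
\]
where the infimum is over all choices of $n$ affine hyperplanes.
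\end{deff}

This is the analogue of the Fourier sampling numbers in \cite{Siegel}. Since $\K^s_q$ is convex and symmetric, the smallest worst case error of a reconstruction from $n$ samples lies between $\varrho_n$ and $2\varrho_n$. The lower bound also holds for adaptively chosen hyperplanes, as one sees by considering those chosen for $f=0$.

\section{Optimal Rates for $q\ge2$}\label{sec:A}

\subsection{Sampling Sets and Reconstruction Method}

For $\xi\in\R^d$ let $\xi^{(i)}\in\R^{d-1}$ be obtained by deleting the $i$-th coordinate. Fix an even function $\chi\in C_c^\infty((-2,2)^{d-1})$ with $\sum_{i=1}^d\chi(\xi^{(i)}/\xi_i)=1$ for $\xi\ne0$, where terms with $\xi_i=0$ are zero. Such a function is obtained by normalizing a symmetric bump that is positive on $[-1,1]^{d-1}$. Fix also an even $\omega\in C_c^\infty((-\frac14,\frac14))$ that equals $1$ on $[-\frac18,\frac18]$. The function
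\[
\Psi(\xi)=\sum_{i=1}^d\chi(\xi^{(i)}/\xi_i)\,\omega(\xi_i),\qquad\Psi(0)=1,
\]
lies in $C_c^\infty(\R^d)$ and equals $1$ for $|\xi|_\infty\le\frac18$. From now on, $S_m$ is the operator in (B2) for this $\Psi$.

For integers $N\ge m\ge1$, let $\Lc(m,N)$ consist of those hyperplanes
\[
x_i=a+b\cdot\bx^{(i)},\qquad 1\le i\le d,\quad a\in N^{-1}\Z,\quad b\in m^{-1}\Z^{d-1}\cap(-2,2)^{d-1},
\]
that meet $B$. Then $\#\Lc(m,N)\lesssim m^{d-1}N$. Let $X_i$ be defined like $X$, with $x_i$ in the role of the last coordinate. Our reconstruction method is the discrete filtered back projection
\begin{equation}\label{eq:G}
G_{m,N}f(\bx)=\frac1{m^{d-1}N}\sum_{i=1}^d\sum_{a,b}X_if(a,b)\,\chi(b)\,\kappa_m(x_i-a-b\cdot\bx^{(i)}),
\qquad \widehat{\kappa_m}(\sigma)=|\sigma|^{d-1}\omega(\sigma/m).
\end{equation}
It depends only on the samples of $f$ on $\Lc(m,N)$.

\subsection{Main Result}

\begin{theorem}\label{thm:A}
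Let $d\ge2$, $2\le q\le\infty$, $1\le p\le\infty$ and $s>\max\{1-1/q,\,d\delta\}$. Put
\[
\beta=\frac{s}{ds+1-2/q},\qquad \gamma=\min\Big\{\frac sd,\ \beta\big(s-\max\{2\delta,d\delta\}\big)\Big\}.
\]
Then
\[
\varrho_n(\K^s_q)_p\asymp n^{-\gamma},
\]
except possibly in the critical case $q>2$, $d(1/p-1/q)=1/2-1/q$. In that case $\gamma=s/d$, and for $n\ge2$
\[
n^{-\gamma}\lesssim\varrho_n(\K^s_q)_p\lesssim n^{-\gamma}(\log n)^{1+s/d}.
\]
If $p\ge q$, the optimal order in $L^p(B)$ is attained by the linear method $G_{m,N}$ with $m\asymp n^\beta$ and $N\asymp n/m^{d-1}$.
\end{theorem}

For $q\ge2$, the lowest $n$ Fourier coefficients give an error of order $n^{-s/d+\max\{\delta,0\}}$. Hence Radon samples are worse by a power of $n$ precisely when $q>2$ and $p$ exceeds the critical value.

\begin{example}
Let $d=3$, $s=2$ and $q=\infty$. The optimal error from $n$ plane integrals has order $n^{-2/3}$ in $L^p$ for $p<6$, and order $n^{-\frac47(1+1/p)}$ for $p>6$. In the uniform norm, the optimal error $n^{-4/7}$ is attained with about $n^{4/7}$ directions and $n^{3/7}$ planes per direction. The $L^2$ theory together with Bernstein's inequality gives only $n^{-8/15}$.
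\end{example}

\section{Optimal Rates for $q<2$}\label{sec:B}

For $q<p\le2$ and large $s$, Fourier samples achieve the rate $n^{-s/d}$ up to logarithms, and point values achieve $n^{-(s-d\delta)/d}$, see \cite{Siegel}. Our second result shows that hyperplane integrals fall behind Fourier samples throughout this range, and gives the exact exponent for $p=2$.

\begin{theorem}\label{thm:B}
Let $d\ge2$, $1\le q<2$, $1\le p\le\infty$ and $s>1/q$. Then
\[
\varrho_n(\K^s_q)_p\gtrsim n^{-(s-\delta)/d}.
\]
If $p=2$ and $s>d/2+1/q$, then for $n\ge2$
\[
\varrho_n(\K^s_q)_2\lesssim n^{-(s-\delta)/d}\,\ell_n,
\]
where $\ell_n=(\log n)^{1/2}$ for $q>1$ and $\ell_n=(\log n)^3$ for $q=1$.
\end{theorem}

\begin{rem}
All functions used for the lower bounds are estimated through (B3). Both theorems therefore hold for every space between $B^s_{q,1}$ and $B^s_{q,\infty}$, including the Sobolev and H\"older spaces.
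\end{rem}

\section{Proof of the Upper Bound in Theorem \ref{thm:A}}\label{sec:upper}

\subsection{Structure of the Proof}

The main ingredient is Proposition \ref{prop:alias} below. It states that for $2\le q\le p$, $s>1-1/q$, $f\in\K^s_q$ and any fixed $M$,
\begin{equation}\label{eq:alias}
\|G_{m,N}f-S_mf\|_{L^p(B)}\lesssim m^{1-2/q+d\delta}N^{-s}+m^{-M}.
\end{equation}
We always have $m\gtrsim n^\beta$, so the last term is negligible. Since $\varrho_n$ is nonincreasing, it is enough to use $O(n)$ hyperplanes.

Let $m_0\le m_1$ be the largest powers of two not exceeding $n^\beta$ and $n^{1/d}$, respectively. By the definition of $\beta$,
\begin{equation}\label{eq:balance}
(n/m_0^{d-1})^{-s}\asymp m_0^{-s-(1-2/q)}.
\end{equation}

\textbf{Case I: $p\ge q$.} Take $m=m_0$ and $N=\lceil n/m_0^{d-1}\rceil\ge m$. By (B1), (B2), \eqref{eq:alias} and \eqref{eq:balance},
\[
\|f-G_{m,N}f\|_{L^p(B)}\lesssim m_0^{d\delta-s}\asymp n^{-\gamma}.
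\]

\textbf{Case II: $p\le2$.} Here $\gamma=s/d$, and the claim follows from (B1) and Case I with $p=q=2$.

\textbf{Case III: $2<p<q$.} Define $\theta\in(0,1)$ by $1/p=\theta/2+(1-\theta)/q$. Then $\theta(1-2/q)=-2\delta$, and the critical case is $\theta=1/d$. For $\varepsilon\in[0,1]$ and dyadic $m\in[m_0,m_1]$ put
\[
n_m=n\big((m_0/m)^\varepsilon+(m/m_1)^\varepsilon\big),\qquad N_m=\lceil n_m/m^{d-1}\rceil\ge m.
\]
We sample on the union of the sets $\Lc(m,N_m)$. It has $O(n)$ elements if $\varepsilon>0$, and $O(n\log n)$ elements if $\varepsilon=0$.

Suppose that all samples of $f\in\K^s_q$ vanish, so that $G_{m,N_m}f=0$ for these $m$. Write
\[
f=S_{m_0}f+\sum_{m_0<m\le m_1}(S_m-S_{m/2})f+(f-S_{m_1}f).
\]
The last term has $L^p(B)$ norm $O(n^{-s/d})$. For the first term, (B1), \eqref{eq:alias} with both exponents equal to $p$, and \eqref{eq:balance} give
\[
\|S_{m_0}f\|_{L^p(B)}\lesssim m_0^{1-2/p}m_0^{-s-(1-2/q)}=m_0^{2\delta-s}.
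\]
The middle term with index $m$ is $O(N_m^{-s})$ in $L^2(B)$ by \eqref{eq:alias} with both exponents equal to $2$. It is $O(m^{-s})$ in $L^q$ by (B2). Hence H\"older's inequality gives
\begin{equation}\label{eq:middle}
\|(S_m-S_{m/2})f\|_{L^p(B)}\lesssim n_m^{-s\theta}m^{s(d\theta-1)}.
\end{equation}
The right-hand side has order $m_0^{2\delta-s}$ at $m=m_0$ and order $n^{-s/d}$ at $m=m_1$. If $\theta\ne1/d$, choose $\varepsilon>0$ with $\varepsilon\theta<|d\theta-1|$. The bounds \eqref{eq:middle} then decay geometrically away from one of the two endpoints, and we obtain
\[
\|f\|_p\lesssim m_0^{2\delta-s}+n^{-s/d}\asymp n^{-\gamma}.
\]
If $\theta=1/d$, choose $\varepsilon=0$. Then $O(n\log n)$ samples give $\|f\|_p\lesssim n^{-s/d}\log n$, which is the claimed bound. \qed

\subsection{The Aliasing Estimate}

Write $E(f,\lambda)$ for the $L^2$ norm of $\widehat f$ on $\{|\xi|_\infty\ge\lambda\}$.

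\begin{prop}\label{prop:alias}
Let $2\le q\le p\le\infty$, $s>1-1/q$, $N\ge m$ and $M>0$. Then every $f\in\K^s_q$ satisfies \eqref{eq:alias}, as well as
\begin{equation}\label{eq:alias2}
\|G_{m,N}f-S_mf\|_{L^2(B)}\lesssim\sum_{j\ge0}2^{j/2}E(f,2^{j-1}N)+m^{-M}.
\end{equation}
\end{prop}

\begin{proof}
By symmetry it suffices to compare the terms with $i=d$ in \eqref{eq:G} and in $\Psi$. Throughout the proof, $|y|,|y'|\le1$.

The function $Xf(\cdot,b)$ has compact support and lies in $H^{t}(\R)$ for some $t>1/2$. Its Fourier transform $\int\widetilde f(y',\sigma)e(\sigma b\cdot y')\,dy'$ is therefore integrable. Poisson summation gives, for almost every $\sigma$,
\[
\frac1N\sum_{a\in N^{-1}\Z}Xf(a,b)e(-\sigma a)=\sum_{l\in\Z}\int\widetilde f(y',\sigma+lN)\,e\big((\sigma+lN)b\cdot y'\big)\,dy'.
\]
The sum over the slopes produces the trigonometric polynomial
\begin{equation}\label{eq:period}
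\Theta(v)=m^{1-d}\sum_{b\in m^{-1}\Z^{d-1}}\chi(b)e(-b\cdot v)=\sum_{\nu\in\Z^{d-1}}\widehat\chi(v+m\nu).
\end{equation}
Indeed, the term $i=d$ of \eqref{eq:G} equals
\begin{equation}\label{eq:expand}
\sum_{l\in\Z}\int\omega(\sigma/m)e(\sigma x)\int K_{\sigma,l}(y,y')\,\widetilde f(y',\sigma+lN)\,dy'\,d\sigma,
\end{equation}
where $K_{\sigma,l}(y,y')=|\sigma|^{d-1}\Theta(\sigma y-(\sigma+lN)y')$. Only $|\sigma|\le m/4$ contributes.

If $l=0$, the argument $v$ of $\Theta$ satisfies $|v|\le m/2$, so that $\Theta(v)=\widehat\chi(v)+O(m^{-M-d})$. The main part $\widehat\chi$ gives exactly the term $i=d$ of $S_mf$. The remainder contributes $O(m^{-M})$ uniformly on $B$.

Now let $l\ne0$, so that $|\sigma+lN|\ge3m/4$. By \eqref{eq:period}, we have $|\Theta|\lesssim1$, and the integral of $|\Theta|$ over one period is at most $\|\widehat\chi\|_1$. Its integral over any ball of radius $\rho$ is thus $O((1+\rho/m)^{d-1})$. A change of variables yields
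\begin{equation}\label{eq:schur}
\int|K_{\sigma,l}|\,dy\lesssim1,\qquad\int|K_{\sigma,l}|\,dy'\lesssim1,\qquad\int|K_{\sigma,l}|^2\,dy'\lesssim m^{d-1}.
\end{equation}

Let $A_jf$ be the part of \eqref{eq:expand} with $2^j\le|l|<2^{j+1}$. We regard $A_j$ as an operator from functions on $\{|y'|\le1,\ |x'|\le r+1\}$ to functions on $B$, and claim that
\begin{equation}\label{eq:three}
\|A_j\|_{\infty\to\infty}\lesssim2^jm,\qquad\|A_j\|_{2\to2}\lesssim2^{j/2},\qquad\|A_j\|_{2\to\infty}\lesssim2^{j/2}m^{d/2}.
\end{equation}
The first bound follows from $|\widetilde f|\lesssim\|f\|_\infty$ and the second inequality in \eqref{eq:schur}. For the second bound, use Plancherel's theorem in $x$, Schur's test in $y$, the Cauchy--Schwarz inequality in $l$, and the disjointness of the intervals $lN+[-m/4,m/4]$. The third bound follows from the Cauchy--Schwarz inequality in $(l,\sigma,y')$ and the last inequality in \eqref{eq:schur}.

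The operator $A_j$ only involves frequencies $\sigma'=\sigma+lN$ with $\frac34\le|\sigma'|/(2^jN)\le2$. Hence the proof of the second bound gives $\|A_jf\|_{L^2(B)}\lesssim2^{j/2}E(f,2^{j-1}N)$, and \eqref{eq:alias2} follows.

Finally, let $\tau=1/(2^{j+2}N)$, and write $\Delta_\tau^r$ for the difference in the last variable. On the frequencies just described, $|e(\sigma'\tau)-1|\ge1$. Thus $A_jf=A_j'\Delta_\tau^rf$, where $A'_j$ contains the additional factor $(e(\sigma'\tau)-1)^{-r}$ of modulus at most one. The proof of \eqref{eq:three} applies to $A_j'$ without change. Riesz--Thorin interpolation between the three bounds gives
\[
\|A_jf\|_{L^p(B)}\lesssim2^{j(1-1/q)}m^{1-2/q+d\delta}\|\Delta^r_\tau f\|_q\lesssim2^{j(1-1/q-s)}m^{1-2/q+d\delta}N^{-s}.
\]
Summing over $j\ge0$ proves \eqref{eq:alias}.
\end{proof}

\section{Proof of the Lower Bounds}\label{sec:lower}

We first give the construction. It relies on Lemmas \ref{lem:cancel} and \ref{lem:move}, which are proved afterwards. Throughout, $I\subset\R^{d-1}$ is the closed ball of radius $\frac1{16}$ centered at $(\frac18,0,\dots,0)$.

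\subsection{Structure of the Proof}

Let $n$ hyperplanes be given. The bound $\varrho_n\gtrsim n^{-s/d}$ is classical. Take $2n$ disjointly supported translates of a smooth bump of height $1$ and radius comparable to $n^{-1/d}$. The coefficient vectors in $[-1,1]^{2n}$ for which all samples vanish form a polytope, and each of its vertices has at least $n$ entries of modulus one. The corresponding function satisfies $\|f\|_p\gtrsim1$ and $\|f\|_{s,q}\lesssim n^{s/d}$.

For the other bounds, fix $J\in\{1,2,d\}$. If $J=1$, let $q$ be arbitrary and $H=n^{-1/d}$. If $J\ge2$, let $q\ge2$ and $H=n^{-\beta}$. We construct $f\in\K^s_q$ with vanishing samples and
\begin{equation}\label{eq:goal}
\|f\|_p\gtrsim H^{s-J\delta}.
\end{equation}
The choices $J=2$ and $J=d$ complete the proof of Theorem \ref{thm:A}, and $J=1$ gives the lower bound in Theorem \ref{thm:B}. The function $f$ will be large near an affine subspace of codimension $J$.

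\textbf{Step 1: Choice of slabs.} After a rotation, the given hyperplanes are $\pi_{z_1},\dots,\pi_{z_n}$ with $z_i\in\R^d$. Put
\[
W(z)=\sum_{i=1}^n\br{(z_i-z)/H}^{-d-1},
\]
so that $\sum_{z\in H\Z^d}W(z)\lesssim n$. Let $c_0=1/(16d)$. At least half of the points of $H\Z^d\cap[-c_0,c_0]^d$ satisfy
\[
W(z)\le D:=CnH^d,
\]
where $C\ge1$ depends only on $d$. Note that $D\ge1$. Split this grid into fibers on which only $b_1,\dots,b_{J-1}$ vary. In some fiber, at least half of the points satisfy the inequality. We thus obtain $a_0$ and a set $\Bc\subset H\Z^{d-1}$ with $\#\Bc\asymp H^{1-J}$, whose elements differ only in their first $J-1$ coordinates, such that $W(a_0,b)\le D$ for $b\in\Bc$.

\textbf{Step 2: Making the slabs invisible.} Let $\phi(y,t)=\phi_1(y)\phi_2(t)$, where $\phi_1,\phi_2$ are real,
\[
\phi_1\in C_c^\infty(\{|y|<\tfrac14\}),\qquad\widehat{\phi_2}\in C_c^\infty(\{\tfrac12<|\sigma|<2\}),\qquad\phi_1(0)=\phi_2(0)=1.
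\]
The Fourier transform of $X\phi$ at $(\sigma,\eta)$ is $|\sigma|^{1-d}\phi_1(\eta/\sigma)\widehat{\phi_2}(\sigma)$, so $X\phi$ is a Schwartz function. For $b\in\Bc$ define
\[
T_bu(y,x)=u\Big(y,\frac{x-a_0-b\cdot y}H\Big),\qquad\text{so that}\qquad XT_bu(z)=Xu\Big(\frac{z-(a_0,b)}H\Big).
\]
The functions $T_b\phi$ are windowed ridgelets in the sense of \cite{Candes}.

Let $k=r+d$, and let $M\ge d+r+1$ be an integer to be fixed in Step 4. Apply Lemma \ref{lem:cancel} to $F=X\phi$ and the points $(z_i-(a_0,b))/H$. It gives functions $g^b_\mu$, $\mu=1,2,4,\dots$, supported in $I\times\R$, with $t$-frequencies in $\mu/2\le|\sigma|\le2\mu$, such that
\begin{equation}\label{eq:gb}
|\partial^\alpha g^b_\mu(y,t)|\lesssim\mu^{|\alpha|}(1+\mu/D)^{-k}\br t^{-M},\qquad|\alpha|\le k,
\end{equation}
and such that all samples of $T_b(\phi-\sum_\mu g_\mu^b)$ vanish. Hence so do all samples of
\[
f_1=\Phi-\sum_\mu\Gamma_\mu,\qquad\text{where}\quad\Phi=\sum_{b\in\Bc}T_b\phi,\quad\Gamma_\mu=\sum_{b\in\Bc}T_bg_\mu^b.
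\]

\textbf{Step 3: Norm estimates.} Put $V=H^{1-J+J/q}$. We claim that for $|\alpha|\le r$,
\begin{equation}\label{eq:norms}
\|\partial^\alpha\Phi\|_q\lesssim VH^{-|\alpha|},\qquad\|\partial^\alpha\Gamma_\mu\|_q\lesssim VD^{-s}(\mu/H)^{|\alpha|}(1+\mu/D)^{-k}.
\end{equation}
We have $\partial^\alpha T_bu=H^{-|\alpha|}T_bu'$, where $u'$ is a combination, with bounded coefficients, of derivatives of $u$ of order at most $|\alpha|$. It therefore suffices to treat $\alpha=0$ using at most $d$ derivatives in \eqref{eq:gb}. If $J=1$, then $\Bc$ has one element and $D\asymp1$, so the claim is immediate.

Let $J\ge2$. Under the substitution $x=a_0+Ht$, the function $T_bg^b_\mu$ becomes $g^b_\mu(y,t-\nu\cdot y)$ with $\nu=b/H\in\Z^{d-1}$. Its Fourier transform is $\widehat{g^b_\mu}(\eta+\sigma\nu,\sigma)$. For $|\sigma|\asymp\mu$ we have $\sum_\nu\br{(\eta+\sigma\nu)/\mu}^{-2d}\lesssim1$. By the Cauchy--Schwarz inequality and \eqref{eq:gb},
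\[
\|\Gamma_\mu\|_2^2\lesssim H\sum_{b\in\Bc}\iint\br{\eta/\mu}^{2d}|\widehat{g^b_\mu}(\eta,\sigma)|^2\,d\eta\,d\sigma\lesssim H^{2-J}(1+\mu/D)^{-2k}.
\]
In the same way $\|\Phi\|_2^2\lesssim H^{2-J}$. Trivially $\|\Phi\|_\infty\lesssim H^{1-J}$.

For $\Gamma_\mu$ the uniform bound is better by a factor $H$. Indeed, if $y\in I$ and $b_1$ runs through $H\Z$, then $(x-a_0-b\cdot y)/H$ runs through a progression with step $y_1\ge\frac1{16}$. Thus
\[
\|\Gamma_\mu\|_\infty\lesssim H^{2-J}(1+\mu/D)^{-k}.
\]
Now \eqref{eq:norms} follows from $\|u\|_q\le\|u\|_2^{2/q}\|u\|_\infty^{1-2/q}$, since $D^{-s}\asymp H^{1-2/q}$ by the choice of $\beta$.

Let $\zeta_0(x)$ be a smooth cutoff that is supported in $[-\frac14,\frac14]$ and equals $1$ on $[-\frac18,\frac18]$. Then $\zeta_0f_1$ is supported in $\frac12B$. By \eqref{eq:norms}, (B3) and $k>s$,
\begin{equation}\label{eq:besov}
\|\zeta_0f_1\|_{s,q}\lesssim VH^{-s}\Big(1+D^{-s}\sum_\mu\mu^s(1+\mu/D)^{-k}\Big)\lesssim VH^{-s}.
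\end{equation}
Fix $b^*\in\Bc$ and a small constant $c>0$. The set
\[
\Sigma=\big\{(y,x)\,:\,|y|\le c,\ \ |y_i|\le cH\text{ for }i<J,\ \ |x-a_0-b^*\cdot y|\le cH\big\}
\]
has measure comparable to $H^J$. On $\Sigma$ we have $\zeta_0=1$, $\Gamma_\mu=0$, and $T_b\phi\ge\frac12$ for every $b\in\Bc$. Therefore $\zeta_0f_1\gtrsim H^{1-J}$ on $\Sigma$.

\textbf{Step 4: Restoring the support.} Let $f_2=(1-\zeta_0)f_1$. On its support, $|y|\le\frac14$ and $|x-a_0-b\cdot y|\ge|x|/2\ge\frac1{16}$. By \eqref{eq:gb} and $k>r+1$,
\[
|\partial^\alpha f_2(\bx)|\lesssim H^{1-d}(D/H)^{r+1}H^M\br\bx^{-M},\qquad|\alpha|\le r+1.
\]
On each given hyperplane that misses $\frac12B$ we have $f_2=f_1$, so the integral of $f_2$ vanishes. Lemma \ref{lem:move} provides a function $f_3$ that is supported in $B$ and has the same samples as $f_2$. Since $H$ is a fixed negative power of $n$, we can fix $M$ so large that $\|f_3\|_{C^r}\lesssim H$.

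All samples of $\zeta_0f_1+f_3$ vanish. This function obeys the bound \eqref{eq:besov}, because $V\ge H$. It is also bounded below by a multiple of $H^{1-J}$ on $\Sigma$. After normalization, we obtain $f\in\K^s_q$ with
\[
\|f\|_p\gtrsim\frac{H^{1-J+J/p}}{VH^{-s}}=H^{s-J\delta},
\]
which is \eqref{eq:goal}. \qed

\subsection{Exact Cancellation of Samples}

Fix an even real $\psi\in C_c^\infty(\R)$, supported in $\frac12\le|\sigma|\le2$, with $\sum_{\mu\in2^\Z}\psi(\sigma/\mu)=1$ for $\sigma\ne0$. The next lemma assumes no separation of the sampling points.

\begin{lem}\label{lem:cancel}
Let $k,M\ge2$ be integers and let $F$ be a real Schwartz function on $\R^d$. There is a constant $C=C(d,k,M,F)$ with the following property. Suppose that $Z\subset\R^d$ is finite, $D\ge1$, and $\sum_{z\in Z}\br z^{-d-1}\le D$. Then there are real functions $g_\mu\in C^k(\R^d)$, $\mu=1,2,4,\dots$, such that
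\begin{itemize}
\item[(i)] $\supp g_\mu\subset I\times\R$, and $\widetilde g_\mu(y,\sigma)=0$ unless $\mu/2\le|\sigma|\le2\mu$;
\item[(ii)] $|\partial^\alpha g_\mu(y,t)|\le C\mu^{|\alpha|}(1+\mu/D)^{-k}\br t^{-M}$ for $|\alpha|\le k$;
\item[(iii)] $X(\sum_\mu g_\mu)=F$ on $Z$.
\end{itemize}
\end{lem}

\begin{proof}
For a family $g=(g_\mu)$ satisfying (i), let $\|g\|_*$ be the least constant in (ii), and write $Xg=\sum_\mu Xg_\mu$. The families with $\|g\|_*<\infty$ form a Banach space, on which $g\mapsto Xg(z)$ is continuous. For $L\in\N$ put
\[
\|F\|_{(L)}=\|F\|_{C^L}+\sup_z\br z^L|F(z)|.
\]
We first construct an approximate solution with a fixed loss of derivatives. The loss is then removed by a dyadic decomposition, as in Nash--Moser arguments.

\textbf{Step 1: One scale.} Let $R\ge1$ and $0<\varepsilon\le1$. In this step, $F$ denotes a smooth function with
\begin{equation}\label{eq:molecule}
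\supp F\subset\{|z|\le2R\},\qquad|\partial^\alpha F|\le C_\alpha R^{|\alpha|}\quad\text{for all }\alpha.
\end{equation}
We find $g$ and $F'$ with $F=Xg+F'$ on $Z$ and
\begin{equation}\label{eq:step1}
\|g\|_*\lesssim\varepsilon^{-k}R^{c_1},\qquad\|F'\|_{(L)}\lesssim\varepsilon R^{L+2d+1}\quad\text{for each }L.
\end{equation}
The exponent $c_1$ depends only on $d,k,M$. The implied constants may also depend on $L$ and the $C_\alpha$.

The set $Z_R=Z\cap\{|z|\le2R\}$ has $O(DR^{d+1})$ elements. Put $h=\varepsilon/(DR^{d+1})$. Fix real $w,\zeta\in C_c^\infty(\R^{d-1})$ supported in $I$, with $\int w=1$ and $\zeta=1$ near $\supp w$. For $y\in I$, let $u(y,\cdot)$ be the indicator function of the $h$-neighborhood of $\{a+b\cdot y:(a,b)\in Z_R\}$, convolved with a standard mollifier supported in $[-h,h]$. Set $v(y,t)=w(y)u(y,t)$. Then $v$ vanishes unless $|t|\lesssim R$, and
\begin{equation}\label{eq:v}
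|\partial_t^jv|\lesssim h^{-j},\qquad|\widetilde v(y,\tau)|\le\|v(y,\cdot)\|_1\lesssim\varepsilon,\qquad Xv=1\ \text{ on }Z_R.
\end{equation}
Consequently, $U=F\cdot Xv$ lies in $C_c^\infty(\R^d)$ and equals $F$ on $Z$.

Let $\widehat\vartheta(\sigma)=|\sigma|^{d-1}\psi(\sigma)$ and define
\begin{equation}\label{eq:gmu}
g_\mu(y,t)=\zeta(y)\,\mu^d\iint U(a,b)\,\vartheta\big(\mu(t-a-b\cdot y)\big)\,da\,db.
\end{equation}
Then $\widetilde g_\mu(y,\sigma)=\zeta(y)|\sigma|^{d-1}\psi(\sigma/\mu)\widehat U(\sigma,\sigma y)$, which gives (i). The substitution $\eta=\sigma y$ shows that
\[
\widehat{Xg}=\Pi\,\widehat U,\qquad\Pi(\sigma,\eta)=\zeta(\eta/\sigma)\sum_{\mu\ge1}\psi(\sigma/\mu).
\]
The symbol $\Pi$ is smooth with bounded derivatives. We put $F'=U-Xg$.

\emph{The bound for $F'$.} Fourier inversion of $v$ in $t$ gives
\[
\widehat{F'}(\xi)=(1-\Pi(\xi))\iint\widetilde v(y,\tau)\,\widehat F\big(\xi-\tau(1,y)\big)\,d\tau\,dy.
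\]
We have $\Pi=1$ when $|\sigma|\ge1$ and $\eta/\sigma$ is near $\supp w$. Hence, outside a fixed bounded set, every $\xi\in\supp(1-\Pi)$ makes an angle bounded from below with each line $\R(1,y)$, $y\in\supp w$. It follows that
\[
\br{\xi-\tau(1,y)}\gtrsim1+|\xi|+|\tau|\qquad\text{for }\xi\in\supp(1-\Pi),\ y\in\supp w,\ \tau\in\R.
\]
By \eqref{eq:molecule}, $|\partial^\alpha\widehat F(\xi)|\lesssim R^{d+|\alpha|}\br{\xi/R}^{-A}$ for every $A>1$. Using \eqref{eq:v} and integrating in $\tau$, we obtain
\[
|\partial^\alpha\widehat{F'}(\xi)|\lesssim\varepsilon R^{d+1+|\alpha|}\br{\xi/R}^{1-A}.
\]
Fourier inversion with $A=L+d+2$ gives the second bound in \eqref{eq:step1}.

\emph{The bound for $g$.} Inserting the definition of $Xv$ into \eqref{eq:gmu}, we get $g_\mu(y,t)=\zeta(y)\iint K\,v(y',t')\,dy'dt'$, where
\[
K=\mu^d\int F(t'-b\cdot y',b)\,\vartheta\big(\mu(t-t')-\mu b\cdot(y-y')\big)\,db.
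\]
Since $\widehat\vartheta$ vanishes near $0$, the function $\vartheta$ has Schwartz antiderivatives of all orders. If $\mu|y-y'|\ge1$, we integrate by parts $M+d+2$ times in $b$, in the direction of $y-y'$. Each integration yields a factor $O(R/(\mu|y-y'|))$. Moreover, for $|b|\le2R$,
\[
\br{\mu(t-t')}\lesssim R\,\br{\mu(y-y')}\,\br{\mu(t-t')-\mu b\cdot(y-y')}.
\]
For all $y,y'\in I$ we therefore have
\[
|K|\lesssim R^{c_2}\mu^d\br{\mu(y-y')}^{-d}\br{\mu(t-t')}^{-M-2},
\]
with $c_2=c_2(d,M)$. As $|t'|\lesssim R$ on the support of $v$, this gives
\begin{equation}\label{eq:basic}
|g_\mu(y,t)|\lesssim R^{c_2+M}\br t^{-M}\|v\|_\infty.
\end{equation}

The proof of \eqref{eq:basic} remains valid if $F$ is replaced by $R^{-|\alpha|-j}b^\alpha\partial_a^jF$, if $\vartheta$ is replaced by one of its derivatives or Schwartz antiderivatives, and if $v$ is replaced by a $t$-derivative. Hence applying $\partial^\alpha$ to \eqref{eq:gmu} multiplies the bound by $O((\mu R)^{|\alpha|})$. If $\mu>D$, we also integrate by parts $k$ times in $a$ in \eqref{eq:gmu}, and use $\partial_aXv=X\partial_tv$. By \eqref{eq:v}, this multiplies the bound by
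\[
O\big(\mu^{-k}(R+h^{-1})^k\big)=O\big(\varepsilon^{-k}R^{(d+1)k}(D/\mu)^k\big).
\]
This proves the first bound in \eqref{eq:step1}.

\textbf{Step 2: Iteration.} Fix an integer $L>c_1+(2d+2)k$, and let $F$ be any real function with $\|F\|_{(L)}\le1$. Choose $\varphi\in C_c^\infty(\R^d)$ with integral $1$ whose moments of orders $1,\dots,L-1$ vanish. Choose $\zeta_1\in C_c^\infty(\{|z|<2\})$ equal to $1$ on $B$. Put
\[
F^{(j)}=\zeta_1(2^{-j}\cdot)\,\big(2^{jd}\varphi(2^j\cdot)*F\big),\qquad F^{(-1)}=0,\qquad F_j=2^{jL}\big(F^{(j)}-F^{(j-1)}\big).
\]
Then $F=\sum_{j\ge0}2^{-jL}F_j$ pointwise. Each $F_j$ satisfies \eqref{eq:molecule} with $R=2^j$ and with constants independent of $j$ and $F$. To see this, split $F^{(j)}-F^{(j-1)}$ into the change of the mollifier and the change of the cutoff. The $\alpha$-th derivative of the first part is $O(2^{j(|\alpha|-L)})$ by Taylor's formula and the vanishing moments. The second part obeys the same bound, since it is supported in $|z|\ge2^{j-1}$ and $|F(z)|\le\br z^{-L}$.

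Apply Step 1 to $F_j$ with $\varepsilon2^{-(2d+2)j}$ in place of $\varepsilon$, and add the results with weights $2^{-jL}$. We obtain $F=Xg+F'$ on $Z$, where
\[
\|g\|_*\lesssim\varepsilon^{-k}\sum_j2^{j(c_1+(2d+2)k-L)}\lesssim\varepsilon^{-k},\qquad\|F'\|_{(L)}\lesssim\varepsilon\sum_j2^{-j}.
\]
Fix $\varepsilon=\varepsilon(d,k,M)$ so small that $\|F'\|_{(L)}\le\frac12$. Repeating the construction with $F'$ in place of $F$ and summing the resulting geometric series proves the lemma.
\end{proof}

\subsection{Moving a Remainder into the Ball}

In the last auxiliary result we can afford to lose a power of $n$. The proof telescopes Taylor polynomials, as in Whitney's extension theorem \cite{Whitney}.

\begin{lem}\label{lem:move}
Let $n\ge2$ hyperplanes be given, and let $f\in C^{r+1}(\R^d)$ satisfy $|\partial^\alpha f(\bx)|\le\br\bx^{-d-r-1}$ for $|\alpha|\le r+1$. Suppose that $\int_\pi f=0$ for each given hyperplane $\pi$ that misses $\frac12B$. Then there is a function $g$ supported in $B$ such that $\int_\pi g=\int_\pi f$ for all given $\pi$, and $\|g\|_{C^r}\le n^{C}$ with $C=C(d,r)$.
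\end{lem}

\begin{proof}
We discard repeated hyperplanes and those that miss $B$. Write each remaining one as $\{\mathbf n\cdot\bx=\rho\}$ with $|\mathbf n|=1$, and use the distance $\min_\pm|(\mathbf n,\rho)\pm(\mathbf n',\rho')|$. Let $c>0$ be a small constant. For $j\ge0$, join two hyperplanes if their distance is less than $c2^{-j}/n$, and call the connected components the \emph{clusters of level $j$}. They have diameter at most $c2^{-j}$. Each cluster $\Cc$ of level $j\ge1$ lies in a unique cluster $\Cc^+$ of level $j-1$.

If no member of a cluster of level $0$ meets $\frac12B$, then all its data vanish, and we construct nothing for it. For any other cluster of level $0$, choose Cartesian coordinates with origin in $\frac12B$ in which one of its members is $\{x=0\}$. All its members are then of the form $\pi_z$ with $|z|\lesssim c$, and their distances are comparable to those of the parameters $z$. In these coordinates, $F=Xf$ has bounded derivatives up to order $r+1$ for $|z|\le1$.

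For each subcluster $\Cc$, of level $j$ say, pick a member $z_\Cc=(a_\Cc,b_\Cc)$. Let $P_\Cc$ be the Taylor polynomial of $F$ of degree $r$ at $z_\Cc$. Put $Q_\Cc=P_\Cc-P_{\Cc^+}$ for $j\ge1$, and $Q_\Cc=P_\Cc$ for $j=0$. Then
\begin{equation}\label{eq:taylor}
|\partial^\alpha Q_\Cc(z_\Cc)|\lesssim2^{-j(r+1-|\alpha|)}\quad\text{for }|\alpha|\le r,\qquad F(z)=\sum_{\Cc\ni\pi_z}Q_\Cc(z)\quad\text{for each member }\pi_z,
\end{equation}
where the sum contains one cluster from each level. We shall construct $g_\Cc$, supported in $B$, such that $Xg_\Cc=Q_\Cc$ on $\Cc$, the function $g_\Cc$ vanishes on all other given hyperplanes, and
\[
\|g_\Cc\|_{C^r}\le n^C2^{-j}.
\]
There are at most $n$ clusters on each level, so the sum of all $g_\Cc$ will prove the lemma.

Let $\pi_{(a,b)}\in\Cc$, and let $\pi'\notin\Cc$ be another given hyperplane. The signed distance $\Lambda(y)$ from $(y,a+b\cdot y)$ to $\pi'$ is affine in $y$. Since the two hyperplanes are not joined on level $j$, we have $|\Lambda(0)|+|\nabla\Lambda|\gtrsim2^{-j}/n$. There are at most $n^2$ such functions $\Lambda$, and the zero set of each is empty or an affine hyperplane of $\R^{d-1}$. By a volume estimate, there is a point $y_0$ with $|y_0|\le\frac14$ such that none of them vanishes for $|y-y_0|\le2\tau$, where $\tau=cn^{-2}$. For $|y-y_0|\le\tau$ it follows that
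\[
|\Lambda(y)|\ge\max\{\tau|\nabla\Lambda|,\ |\Lambda(0)|-|\nabla\Lambda|\}\gtrsim2^{-j}n^{-3}.
\]
Hence there is a smooth cutoff $\zeta_\Cc$ that equals $1$ on the parts of the members of $\Cc$ lying above $\{|y-y_0|\le\tau\}$, and vanishes on all other given hyperplanes. We can take it to be supported in $B$, within distance $O(2^{-j}n^{-3})$ of those parts, and with $|\partial^\alpha\zeta_\Cc|\lesssim(2^jn^3)^{|\alpha|}$.

Put $t=x-a_\Cc-b_\Cc\cdot y$, so that $|t|\lesssim2^{-j}$ on $\supp\zeta_\Cc$. On $\pi_{(a,b)}$ we have $t=a'+b'\cdot(y-y_0)$, where $b'=b-b_\Cc$ and $a'=a-a_\Cc+b'\cdot y_0$. By \eqref{eq:taylor},
\[
Q_\Cc(a,b)=\sum_{i+|\nu|\le r}c_{i,\nu}\,(a')^i(b')^\nu,\qquad|c_{i,\nu}|\lesssim2^{-j(r+1-i-|\nu|)}.
\]
Choose smooth functions $w_\nu$, $|\nu|\le r$, supported in $|y|\le\tau$, such that for $|\nu'|\le r$ the moment $\int w_\nu(y)y^{\nu'}dy$ is $1$ if $\nu'=\nu$ and $0$ otherwise. Rescaling a fixed family gives $\|w_\nu\|_{C^r}\le n^C$. Define
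\[
g_\Cc(y,x)=\zeta_\Cc(y,x)\sum_{i+|\nu|\le r}c_{i,\nu}\,\frac{i!\,\nu!}{(i+|\nu|)!}\;t^{i+|\nu|}\,w_\nu(y-y_0).
\]
The multinomial theorem shows that $Xg_\Cc=Q_\Cc$ on $\Cc$. Each summand has size at most $n^C2^{-j(r+1)}$, and each derivative costs a factor at most $n^C2^j$. This gives the required $C^r$ bound.
\end{proof}

\section{Proof of the Upper Bound in Theorem \ref{thm:B}}\label{sec:upperB}

Here the low frequencies are controlled by Proposition \ref{prop:alias}, and the high frequencies by random hyperplanes. The distribution of the samples over the scales follows \cite{Siegel}.

Call a Banach space $Y$ \emph{$2$-convex with constant $\varkappa\ge1$} if
\[
\Big\|\frac{u+v}2\Big\|^2+\varkappa^{-2}\Big\|\frac{u-v}2\Big\|^2\le\frac{\|u\|^2+\|v\|^2}2\qquad\text{for all }u,v\in Y.
\]
For $1<q\le2$, the space $L^q$ has this property with $\varkappa^2=1/(q-1)$, see \cite{BCL}. The property passes to subspaces and to $\ell^2$-sums. Gu\'edon, Mendelson, Pajor and Tomczak-Jaegermann \cite[Thm.~1]{GMPT} proved the following inequality for such a space. If $n\ge2$, $\Lambda_1,\dots,\Lambda_n\in Y^*$, and $\epsilon_i$ are independent random signs, then
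\begin{equation}\label{eq:GMPT}
\E\sup_{\|f\|\le1}\Big|\sum_{i=1}^n\epsilon_i|\Lambda_if|^2\Big|\le C\varkappa^5\sqrt{\log n}\ \max_i\|\Lambda_i\|\ \sup_{\|f\|\le1}\Big(\sum_{i=1}^n|\Lambda_if|^2\Big)^{1/2}.
\end{equation}
Here $C$ is absolute, and we have used that the type $2$ constant of $Y^*$ is $O(\varkappa)$. The following consequence is obtained by the argument of the same paper.

\begin{lem}\label{lem:random}
Let $Y$ be separable and $2$-convex with constant $\varkappa$, and let $\Lambda$ be a random functional on $Y$ with $\|\Lambda\|\le A$. For each $n\ge2$ there are realizations $\Lambda_1,\dots,\Lambda_n$ such that every $f$ in their common kernel satisfies
\[
(\E|\Lambda f|^2)^{1/2}\lesssim\varkappa^5A\,(n^{-1}\log n)^{1/2}\|f\|_Y.
\]
\end{lem}

\begin{proof}
Put $\eta=2C\varkappa^5A(n^{-1}\log n)^{1/2}$ and $\rho=3\eta$. The norm given by $\|f\|^2=\|f\|_Y^2+\rho^{-2}\E|\Lambda f|^2$ is $2$-convex with constant $\varkappa$. For independent copies $\Lambda_i$ of $\Lambda$, let
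\[
\mathcal D=\E\sup_{\|f\|\le1}\Big|\frac1n\sum_{i=1}^n|\Lambda_if|^2-\E|\Lambda f|^2\Big|.
\]
Symmetrization, \eqref{eq:GMPT} and Jensen's inequality give $\mathcal D\le\eta(\mathcal D+\rho^2)^{1/2}$. Hence $\mathcal D\le\eta^2+\eta\rho<\rho^2/2$. For some realization we therefore have $\E|\Lambda f|^2\le\frac12\rho^2\|f\|^2$ on the common kernel. This is the same as $\E|\Lambda f|^2\le\rho^2\|f\|_Y^2$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:B}]
Let $\lambda_0\asymp n^{1/d}$ be a power of two. For dyadic $\lambda\ge\lambda_0$, let $E_\lambda(f)$ be the $L^2$ norm of $\widehat f$ on $\{\lambda\le|\xi|_\infty<2\lambda\}$. Our assumption implies $s-d\delta>1$. By (B1), $\K^s_q\subset C\K_2^{s-d\delta}$, and in particular
\begin{equation}\label{eq:far}
E_\lambda(f)\lesssim\lambda^{-1}\qquad\text{for }f\in\K^s_q.
\end{equation}

Now fix a dyadic $\lambda\in[\lambda_0,n^{2s}]$. Put $q_0=q$ if $q>1$, and $q_0=1+1/\log n$ if $q=1$. For $\mu\in2^\Z$ define $f_\mu$ by $\widetilde f_\mu=\psi(\sigma/\mu)\widetilde f$. Let $Y$ be the completion of the span of $\K^s_q$ in the norm
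\[
\|f\|_Y^2=\sum_{\mu\in2^\Z}\min\{\mu/\lambda,\lambda/\mu\}\,\mu^{2s}\|f_\mu\|_{q_0}^2.
\]
This space is separable and $2$-convex with $\varkappa^2=1/(q_0-1)$, so that $\varkappa^5\sqrt{\log n}\asymp\ell_n$.

We claim that $\|f\|_Y\lesssim1$ on $\K^s_q$. For $q>1$ this follows from $\|f_\mu\|_q\lesssim\mu^{-s}$. For $q=1$, H\"older's inequality and $\|f_\mu\|_2\lesssim1$ give
\[
\|f_\mu\|_{q_0}\lesssim\mu^{-s}\max\{1,\mu\}^{2s/\log n},
\]
which suffices because $\lambda\le n^{2s}$.

Let $\tau=1/(4\lambda)$, and let $z$ be uniformly distributed in $[-A_0,A_0]\times[-1,1]^{d-1}$, where $A_0=d+r$. Put $\Lambda f=X(\Delta^r_\tau f)(z)$, with the difference taken in the last variable. This functional is determined by $r+1$ hyperplane integrals. Each $f_\mu$ is supported in $|y|\le1$. Bernstein's inequality in $x$ and H\"older's inequality in $y$ therefore give
\[
|\Lambda f|\lesssim\sum_\mu\min\{1,\mu/\lambda\}^r\mu^{1/q_0}\|f_\mu\|_{q_0}\lesssim\lambda^{1/q-s}\|f\|_Y.
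\]
The last step is the Cauchy--Schwarz inequality, using $s-1/q_0>1$ and $r-s+1/q_0>\frac12$. On the other hand, Plancherel's theorem in $a$ and the substitution $\eta=-\sigma b$ give
\[
\E|\Lambda f|^2\asymp\int_{[-1,1]^{d-1}}\int|e(\sigma\tau)-1|^{2r}|\widehat f(-\sigma b,\sigma)|^2\,d\sigma\,db
\gtrsim\lambda^{1-d}\iint_{|\eta|_\infty\le|\sigma|,\ \lambda\le|\sigma|<2\lambda}|\widehat f(\eta,\sigma)|^2\,d\eta\,d\sigma.
\]

Fix $\varepsilon>0$ with $s>d/2+1/q+\varepsilon/2$. We apply Lemma \ref{lem:random} with $n_\lambda=1+\lceil n(\lambda_0/\lambda)^\varepsilon\rceil$ functionals, and repeat this with each coordinate in the role of the last one. We obtain $O(n_\lambda)$ hyperplanes such that every $f\in\K^s_q$ with vanishing samples satisfies
\begin{equation}\label{eq:band}
E_\lambda(f)\lesssim\lambda^{(d-1)/2+1/q-s}\,n_\lambda^{-1/2}\,\ell_n.
\end{equation}
Take these hyperplanes for all dyadic $\lambda\in[\lambda_0,n^{2s}]$, together with $\Lc(m,m)$ for $m=8\lambda_0$. Their total number is $O(n)$.

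Suppose that all these samples of $f\in\K^s_q$ vanish. Then $G_{m,m}f=0$, and $\|f-S_mf\|_2\lesssim E(f,\lambda_0)$. We apply \eqref{eq:alias2} to $f\in C\K_2^{s-d\delta}$, and then use \eqref{eq:band} for $\lambda\le n^{2s}$ and \eqref{eq:far} for $\lambda>n^{2s}$. This gives
\[
\|f\|_2\lesssim\sum_{\lambda\ge\lambda_0}(\lambda/\lambda_0)^{1/2}E_\lambda(f)+n^{-s}
\lesssim\lambda_0^{\delta-s}\ell_n\sum_{\lambda\ge\lambda_0}(\lambda/\lambda_0)^{d/2+1/q+\varepsilon/2-s}+n^{-s}
\lesssim n^{-(s-\delta)/d}\ell_n.\qedhere
\]
\end{proof}

\end{document}
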